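# A short self-contained proof that a random oracle separates the polynomial hierarchy with immunity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Istrate recently proved that, relative to a random oracle, every class $\Sigma_k^{\mathsf P}$ with $k\ge1$ contains a $\Pi_k^{\mathsf P}$-immune language, and vice versa. His proof rests on the average-case depth hierarchy theorem of Rossman, Servedio and Tan. We give a short proof from first principles that quotes no circuit lower bound and no switching lemma. It is therefore also a short proof that the polynomial hierarchy is infinite relative to a random oracle.

## 1. Introduction

A language is *$\mathcal C$-immune* if it is infinite and has no infinite subset in $\mathcal C$. A *random oracle* contains each string independently with probability $1/2$.

**Theorem 1** (Istrate [Ist26]). *With probability one over a random oracle $A$, simultaneously for every $k\ge1$:*

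*(a) some language in $\Sigma_k^{\mathsf P,A}$ is $\Pi_k^{\mathsf P,A}$-immune;*

*(b) some language in $\Pi_k^{\mathsf P,A}$ is $\Sigma_k^{\mathsf P,A}$-immune.*

### Previous work

Bennett and Gill [BG81] showed that, relative to a random oracle, $\mathsf{NP}\ne\mathsf{coNP}$ and $\mathsf{NP}$ contains a $\mathsf P$-immune set. Vereshchagin [Ver93, Ver95] proved the case $k=1$ of Theorem 1. Ko [Ko90] and Bruschi [Bru92] obtained immunity at higher levels for specially constructed oracles. Rossman, Servedio and Tan [RST15] proved that the hierarchy is infinite relative to a random oracle, and Håstad extended their circuit bound to larger depths (see [HRST17]).

To my knowledge, the only previous proof of Theorem 1 is Istrate's. It has three parts.

1. It quotes the correlation bound [RST15, Theorem 7]. That bound needs an adaptively chosen sequence of random projections, a switching lemma for them, and an analysis showing that the target formula keeps its structure under them.
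2. It makes the target formula polynomial-time uniform, using an effective irrationality measure for $\ln2$, a modified top fan-in, and a coupling with the original formula.
3. It derives immunity from Lévy's conditional Borel–Cantelli lemma on an interleaved filtration.

### What is new

The contribution is a new proof, which replaces all three parts.

1. **Switching on most inputs.** We require a DNF to agree with a shallow decision tree only on most inputs from a heavily biased distribution. The first plausible term of the DNF is then very likely to be true, which makes the switching lemma elementary (Lemma 2). Our projections do not need to fix any gate of the target. They turn the target of height $k$ into *exactly* the target of height $k-1$, with exactly its input distribution. No adaptivity or concentration estimate is needed.
2. **A telescoping target.** The target is exactly balanced because $\prod_{j=a+1}^{am}(1-1/j)=1/m$. Its fan-ins are explicit integer products, so uniformity is immediate.
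3. **Stopping at the first error.** A machine makes its first error at most once. With this observation the ordinary Borel–Cantelli lemma suffices.

Besides elementary probability, we use only the standard description of the polynomial hierarchy by alternating quantifiers.

We obtain Theorem 1 in full. Our intermediate circuit bound (Proposition 3) depends on the depth less favourably than those of [RST15, HRST17], which does not matter for oracle separations.

### Borrowed ideas

The translation from oracles to circuits and the use of alternating trees come from [FSS84, Sip83]. Processing a DNF term by term, and conditioning on events that can only help, come from proofs of the switching lemma [Hås86, Bea94, Hås14]. Our way of replacing a block of variables by one biased variable is essentially the coupling that O'Donnell and Wimmer [OW07] used at depth two. Iterating distribution-preserving projections until a CNF is compared with an OR is the plan of [RST15]. Approximate switching by truncated decision trees also appears, for other projections, in [Man26]. From [Ist26] we take the widely spaced input lengths and the "rare-or-wrong" inequality, which we rederive as (5).

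## 2. A switching lemma for sparse inputs

Call a random bit vector $\xi$ *$\delta$-sparse* if $\Pr[\xi=p']\le\delta\Pr[\xi=p]$ whenever $p'$ is obtained from $p$ by changing one $0$ to $1$. The *width* of a DNF or CNF is the largest number of literals in a term or clause.

Let $V$ be a finite set partitioned into *rows*, and let $r(v)$ be the row of $v$. Given a bit $z_v$ for each $v\in V$ and a bit $y_r$ for each row $r$, define $x\in\{0,1\}^V$ by
$$x_v=z_v\wedge\neg y_{r(v)}.\tag{1}$$
Thus $x$ is $z$ with the rows marked by $y$ set to zero.

**Lemma 2.** *Let $(z,y)$ be $\delta$-sparse, let $F$ be a DNF or CNF of width at most $w$, and let $t\ge1$ be an integer. There are decision trees $D_z$ of depth at most $tw$, one for each value of $z$, such that*
$$\Pr_{z,y}[F(x)\ne D_z(y)]\le(w\delta)^t.$$

*Proof.* By negation we may assume that $F$ is a DNF. Delete the terms that contain both a variable and its negation, and order the rest.

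The tree $D_z$ knows $z$, so querying $y_r$ reveals all of $x$ on row $r$. Call a term *live* if

- (i) $z_v=1$ for each of its positive literals $x_v$, and
- (ii) all its literals in the rows queried so far are true.

A term that is true at $x$ is always live. The tree works in rounds. If no term is live, it outputs $0$. Otherwise it selects the first live term and queries the at most $w$ rows that this term meets. If the term is true, the tree outputs $1$. If not, the round *fails* and the next round begins. After $t$ failed rounds the tree gives up and outputs $0$. It can be wrong only if it gives up.

Fix $s\le t$ and terms $T_1,\dots,T_s$. Let $H$ be the set of pairs $(z,y)$ for which these terms are selected in rounds $1,\dots,s$. Let $Q$ be the set of rows met by $T_1,\dots,T_{s-1}$. On $H$, the literals of $T_s$ in rows of $Q$ are true by (ii).

Consider any other literal of $T_s$. Let $\beta$ be the coordinate $y_{r(v)}$ if the literal is $x_v$, and the coordinate $z_v$ if the literal is $\neg x_v$. By (1) and (i), on $H$ the literal can be false only if $\beta=1$.

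We claim that changing $\beta$ from $1$ to $0$ keeps a pair in $H$. The change has three properties.

- It does not alter $x$ on the rows of $Q$.
- It does not make (i) true for any new term, since $z$ does not increase.
- It preserves (i) for $T_1,\dots,T_s$. This is clear if $\beta$ is a coordinate of $y$. If $\beta=z_v$, then none of these terms contains the positive literal $x_v$: the first $s-1$ avoid the row $r(v)$, and $T_s$ contains $\neg x_v$.

By induction on $j\le s$, in round $j$ no new term is live and $T_j$ is still live. So $T_j$ is selected again, and it fails again if $j<s$. This proves the claim.

The change is injective, so sparseness gives $\Pr[H\text{ and }\beta=1]\le\delta\Pr[H]$. Summing over at most $w$ literals,
$$\Pr[H\text{ and round }s\text{ fails}]\le w\delta\Pr[H].$$
The events $H$ for different sequences $T_1,\dots,T_s$ are disjoint, and each implies that the first $s-1$ rounds fail. Hence
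$$\Pr[\text{the first }s\text{ rounds fail}]\le w\delta\,\Pr[\text{the first }s-1\text{ rounds fail}],$$
and the lemma follows. ∎

## 3. The hard function

Fix an integer $N\ge2$ and put $a_i=N^{4^i}$. Build a tree with integer labels as follows. The root has label $2$. A node with label $m$ at depth $i-1$ has one child with each of the labels
$$a_i+1,\ a_i+2,\ \dots,\ a_im.$$
Let $V_i$ be the set of nodes at depth $i$, and let $m(v)$ be the label of $v$. Since $a_i=a_{i-1}^4$, induction shows that labels at depth $i$ are at most $a_i^2$ and that $|V_i|\le a_i^3$.

Let $\mu_i$ be the product distribution on $\{0,1\}^{V_i}$ in which bit $v$ equals $1$ with probability $1/m(v)$. The children of a node $u\in V_{i-1}$ form *row $u$* of $V_i$. Under $\mu_i$, this row is all zero with probability
$$\prod_{j=a_i+1}^{a_im(u)}\frac{j-1}{j}=\frac1{m(u)}.\tag{2}$$
For $x\in\{0,1\}^{V_i}$, let $\operatorname{NOR}(x)\in\{0,1\}^{V_{i-1}}$ have a $1$ in position $u$ exactly when row $u$ of $x$ is zero. By (2), if $x\sim\mu_i$ then $\operatorname{NOR}(x)\sim\mu_{i-1}$.

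Define $f_k:\{0,1\}^{V_k}\to\{0,1\}$ by
$$f_1(x)=\bigvee_{v\in V_1}x_v,\qquad f_k(x)=f_{k-1}(\operatorname{NOR}(x)).$$
Since the root has label $2$, we have $\Pr_{\mu_k}[f_k=0]=1/2$ exactly.

We compare $f_k$ with the following formulas. A $\Sigma_0(w)$ or $\Pi_0(w)$ formula is a decision tree of depth at most $w$. For $k\ge1$:

- a $\Sigma_k(w)$ formula is an OR of at most $2^w$ formulas of type $\Pi_{k-1}(w)$;
- a $\Pi_k(w)$ formula is an AND of at most $2^w$ formulas of type $\Sigma_{k-1}(w)$.

A decision tree of depth $w$ can be written both as a DNF and as a CNF of width at most $w$. So a $\Sigma_1(w)$ formula is equivalent to a DNF, and a $\Pi_1(w)$ formula to a CNF, of width at most $w$.

**Proposition 3.** *Let $k,w\ge1$ be integers with $(kw)^{2^k}\le N$. Every $\Pi_k(w)$ formula $C$ satisfies*
$$\Pr_{x\sim\mu_k}[C(x)=f_k(x)]\le\frac12+\frac{2k}N.$$

*Proof.* We use induction on $k$.

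*Base case.* For $k=1$, write $C$ as a CNF of width at most $w$. If $C$ accepts the zero vector, then it errs on that input, which has probability $1/2$. Otherwise some clause has only positive literals, so $\Pr[C=1]\le w/a_1\le1/N$. Then $\Pr[C=f_1]\le\Pr[f_1=0]+\Pr[C=1]\le1/2+1/N$.

*Sampling $\mu_k$.* Let $k\ge2$. Put $a=a_{k-1}$, so that $a_k=a^4$, and put $\eta=1/(2a^3)$. Draw $y\sim\mu_{k-1}$. Independently, draw $z\in\{0,1\}^{V_k}$ with independent rows. Each row is zero with probability $\eta$, and otherwise is drawn as under $\mu_k$ conditioned on being nonzero. (Zero rows are allowed only to make $z$ sparse.) Define $x$ by (1).

Let $G$ be the event that no row of $z$ is zero. There are at most $a^3$ rows, so $\Pr[G]\ge1/2$. Given $G$, the rows of $x$ are independent. Row $u$ is zero exactly when $y_u=1$, which has probability $1/m(u)$, as in (2). Otherwise it equals row $u$ of $z$, which has the correct conditional law. Therefore
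$$\text{given }G,\qquad x\sim\mu_k\quad\text{and}\quad f_k(x)=f_{k-1}(y).\tag{3}$$

*Sparseness.* We check that $(z,y)$, without conditioning on $G$, is $\delta$-sparse for $\delta=2/a$. Consider changing one bit from $0$ to $1$.

- For a bit $y_u$, the probability is multiplied by $1/(m(u)-1)\le1/a$.
- For a bit $z_v$ in a nonzero row, it is multiplied by $1/(m(v)-1)\le a^{-4}$.
- For a bit $z_v$ in a zero row $u$, put $q=1/m(u)\le1/2$. Under $\mu_k$, the row is zero with probability $q$, and has its only $1$ at $v$ with probability $q/(m(v)-1)\le qa^{-4}$. So the factor is at most $\dfrac{qa^{-4}}{(1-q)\eta}\le\dfrac2a$.

Since $a\ge N^4$ and $w\le N$, we have $w\delta\le1/N$.

*Removing one level.* The formula $C$ has at most $2^{(k-1)w}$ bottom subformulas of type $\Sigma_1(w)$ or $\Pi_1(w)$. Replace each by its decision tree from Lemma 2, with $t=kw$. For every $z$ this gives a $\Pi_{k-1}(kw^2)$ formula $C_z$ in the variables $y$. By a union bound,
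$$\Pr[C(x)\ne C_z(y)]\le2^{(k-1)w}N^{-kw}\le1/N.$$
The induction hypothesis applies to every $C_z$, because $((k-1)kw^2)^{2^{k-1}}\le(kw)^{2^k}\le N$. The event $G$ depends only on $z$, which is independent of $y$. So (3) gives
$$
\begin{aligned}
\Pr_{\mu_k}[C=f_k]&=\Pr[C(x)=f_{k-1}(y)\mid G]\\
&\le\Pr[C_z(y)=f_{k-1}(y)\mid G]+\frac{\Pr[C(x)\ne C_z(y)]}{\Pr[G]}\\
&\le\frac12+\frac{2(k-1)}N+\frac2N.\qquad∎
\end{aligned}
$$

## 4. Proof of Theorem 1

A countable intersection of probability-one events has probability one, so we may fix $k$.

A *$\Pi_k$ predicate* has the form
$$P^A(\sigma)=\forall c_1\,\exists c_2\cdots\;M^A(\sigma,c_1,\dots,c_k).$$
Here the $k$ alternating quantifiers range over strings of length polynomial in $|\sigma|$, and $M$ is a deterministic oracle machine with a polynomial clock. There are countably many such predicates. For every $A$, the languages in $\Pi_k^{\mathsf P,A}$ are exactly the sets $\{\sigma:P^A(\sigma)=1\}$, and those in $\Sigma_k^{\mathsf P,A}$ are exactly the sets $\{\sigma:P^A(\sigma)=0\}$. This is the relativized quantifier characterization of the hierarchy [Sto76, Wra76].

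### The languages

For each $n$, take the tree of Section 3 with $N=2^n$. Name a node $v\in V_k$ by the labels $(m_1,\dots,m_k)$ along its path, which takes $O(n)$ bits. Put $\ell=4^{k+1}n$, so that $2^\ell=a_k^4$.

Let $B_n$ be the set of strings $1^n0\langle v,i\rangle$ with $v\in V_k$ and $1\le i\le\ell$, where $\langle\cdot,\cdot\rangle$ is a standard encoding. The sets $B_n$ are disjoint. Read the $\ell$ oracle bits belonging to $v$ as an integer $U_v\in[0,2^\ell)$, and define
$$x^A_v=1\iff m(v)\text{ divides }U_v,\qquad\qquad g_n(A)=f_k(x^A).$$
The bits $x_v^A$ are independent, and $\Pr[x^A_v=1]$ is within $2^{-\ell}$ of $1/m(v)$. Since $|V_k|2^{-\ell}\le1/a_k\le2^{-n}$,
$$\text{the law of }x^A\text{ is within total variation distance }2^{-n}\text{ of }\mu_k.\tag{4}$$
In particular, $g_n$ takes each value with probability at least $1/2-2^{-n}$.

Let $J=\{2,4,16,65536,\dots\}$, where each element $n$ is followed by $2^n$. For $b\in\{0,1\}$ define
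$$L_b^A=\{1^n:n\in J,\ g_n(A)=b\}.$$
Unwinding the definition of $f_k$, we have $g_n(A)=1$ exactly when
$$\exists m_1\in(a_1,2a_1]\ \ \forall m_2\in(a_2,a_2m_1]\ \ \exists m_3\in(a_3,a_3m_2]\ \cdots:\quad x^A_{(m_1,\dots,m_k)}=k\bmod2,$$
with $k$ quantifiers over integers. The ranges, the final condition and membership in $J$ can all be checked in time polynomial in $n$. Hence $L_1^A\in\Sigma_k^{\mathsf P,A}$ and $L_0^A\in\Pi_k^{\mathsf P,A}$ for every $A$.

The variables $g_n$, $n\in J$, are independent and take each value with probability at least $1/4$. So both languages are almost surely infinite.

Now fix a $\Pi_k$ predicate $P$ and a bit $b$, and put $K^A=\{\sigma:P^A(\sigma)=b\}$. By countability, it remains to show that $K^A$ is an infinite subset of $L_b^A$ with probability zero. The case $b=1$ then gives (a), and $b=0$ gives (b). Define the *success* and *error* events
$$S_n=\{P^A(1^n)=b=g_n(A)\},\qquad E_n=\{P^A(1^n)=b\ne g_n(A)\}.$$

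### One length

We claim that for all large $n$, and for every fixing of the oracle outside $B_n$,
$$\Pr[S_n]\le\Pr[E_n]+(2k+2)2^{-n},\tag{5}$$
where the probabilities are over the oracle bits in $B_n$.

Turn the quantifiers of $P$ into gates and the computations of $M$ into decision trees. This expresses $P^A(1^n)$ as a $\Pi_k(w)$ formula in the bits of $B_n$, where $w=w(n)$ is a polynomial depending only on $P$. For large $n$ we have $(kw)^{2^k}\le2^n$.

We may generate the bits of $B_n$ as follows. For each $v$, independently choose a uniform multiple $U_v^{(1)}$ and a uniform nonmultiple $U_v^{(0)}$ of $m(v)$ in $[0,2^\ell)$. Then draw $x$ independently from the law of $x^A$, and set $U_v=U_v^{(x_v)}$. The resulting bits are uniform, and $x^A=x$.

Once all $U_v^{(0)}$ and $U_v^{(1)}$ are fixed, each oracle bit is a constant or a literal in $x$. So $P^A(1^n)$ is a $\Pi_k(w)$ formula in $x$. Applying Proposition 3 and (4), and then averaging, gives
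$$\Pr[P^A(1^n)=g_n]\le\tfrac12+(2k+1)2^{-n}.$$
The left side equals $\Pr[S_n]+\Pr[g_n\ne b]-\Pr[E_n]$, and $\Pr[g_n\ne b]\ge1/2-2^{-n}$. This proves (5).

### All lengths

For $n\in J$, let $W_n$ be the event that no error $E_{n'}$ occurs with $n'\in J$ and $n'<n$. Every such $n'$ is at most $\log_2n$. So $W_n$ depends only on oracle strings of length $(\log n)^{O(1)}$. Strings in $B_n$ are longer than $n$, so for large $n$ the event $W_n$ is determined by the oracle outside $B_n$. Hence (5) gives, for all large $n\in J$,
$$\Pr[W_n\cap S_n]\le\Pr[W_n\cap E_n]+(2k+2)2^{-n}.$$
The event $W_n\cap E_n$ says that the first error occurs at $n$. These events are disjoint, so their probabilities sum to at most $1$. Therefore
$$\sum_{n\in J}\Pr[W_n\cap S_n]<\infty.$$
By the Borel–Cantelli lemma, almost surely only finitely many of the events $W_n\cap S_n$ occur.

If $K^A$ is an infinite subset of $L_b^A$, then no error occurs, so every $W_n$ holds. Also $S_n$ holds for infinitely many $n\in J$. We have just shown that this has probability zero, which proves Theorem 1. ∎

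A $\mathcal C$-immune language is not in $\mathcal C$. So almost surely $\Sigma_k^{\mathsf P,A}\ne\Pi_k^{\mathsf P,A}$ for all $k\ge1$, and we have also reproved the theorem of [RST15] that the polynomial hierarchy is infinite relative to a random oracle.
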